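\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Std}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fkD}{\mathfrak{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
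\newcommand{\ch}{\mathsf{ch}}
\newcommand{\SetTab}{\mathsf{SetTab}}
\newcommand{\Vect}{\mathsf{Vec}^{1/2}}
\newcommand{\ins}{\mathsf{insert}}
\newcommand{\BZL}{\mathrm{BZL}}
\newcommand{\sqgln}{\sqrt{\mathfrak{gl}_n}}

\title{A short proof of the polyhedral model\\ for the square root of $\cB(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marberg and Scrimshaw constructed a square root analog of $\cB(\infty)$ as a direct limit of Yu's crystals on set-valued tableaux, and identified it with an explicit subset of a tensor product of looped path crystals.
We give a short proof of this theorem from the definitions.
One formula places all of the tableau crystals inside the tensor product, so that the direct limit becomes a union.
The Lusztig parameterization, the character formula, and the Kashiwara-type embedding follow.
We also obtain the Demazure filtration without using Yu's theorem on Lascoux polynomials, along with a formula for the characters of its terms.
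\end{abstract}

\tableofcontents

\section{Introduction}

A \defn{square root crystal} is a variant of a Kashiwara crystal in which it takes two steps to change the weight by a simple root.
These objects originate in work of Yu~\cite{Yu23} and were developed in~\cite{MT,MTY,MS}.
The purpose of this article is to simplify the proof of the main theorem of Marberg and Scrimshaw~\cite{MS}, which constructs a square root of $\cB(\infty)$ and describes it by inequalities.

\subsection{Classical background}

Kashiwara's crystal $\cB(\infty)$ is a direct limit of the highest weight crystals $\cB(\lambda)$ with shifted weights.
In type A its elements can be written as marginally large tableaux~\cite{Cliff,HL}.
It also embeds in a tensor product of elementary crystals~\cite{Kas93}, where it becomes the set of lattice points in a cone~\cite{NZ,Nak}.
For a suitable reduced word, the coordinates on this cone are shifted entries of Gelfand--Tsetlin patterns.
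Explicit comparisons of tableaux with these models appear in~\cite{HK,Han}.

\subsection{$K$-theoretic generalizations}

In $K$-theory, semistandard tableaux are replaced by Buch's set-valued tableaux~\cite{Buch}.
Yu~\cite{Yu23} defined a square root crystal $\SetTab_n(\lambda)$ on the set-valued tableaux of shape $\lambda$, and proved that it has a Demazure filtration whose characters are Lascoux polynomials.
Marberg and Tong~\cite{MT} showed that Yu's operators obey the usual tensor product rule.

Marberg and Scrimshaw proved that these crystals, with shifted weights, form a directed system~\cite[Thm.~3.31]{MS}.
They then embedded the limit $\SetTab_n(\infty)$ in a tensor product $\cP_{\BZL}$ of \defn{looped path crystals}, whose elements are arrays $(v_{j,i})_{1\le j\le i<n}$ with entries in $\half\ZZ$.
By~\cite[Thm.~4.19]{MS} the image is
\begin{equation}\label{eq:C}
\cC=\bigl\{v\in\cP_{\BZL} \bigm| v_{j,i}\le\lceil v_{j,i+1}\rceil\text{ for all }1\le j\le i<n\bigr\},
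\qquad\text{where }v_{j,n}:=0.
\end{equation}
A queer analog of the direct limit appears in~\cite{Mar}.

The proof in~\cite{MS} is the only one that we know.
It uses Yu's Demazure theorem to generate each $\SetTab_n(\lambda)$ from one element, and a lemma on admissible reading orders to split tableaux into rows.
It next constructs vector crystals for single rows, restricts their alphabets, and takes their direct limits.
Finally, it computes the raising and lowering operators on an auxiliary component of a product of looped path crystals, and matches these with the operators on vectors.

\subsection{Main results}

We prove both of the cited theorems together as Theorem~\ref{thm:main}.
To a tableau $T$ we attach the array
\begin{equation}\label{eq:v}
v_{j,i}(T)=-\sum_{c=1}^{\lambda_j}\nu_i(T_{jc}),
\qquad\text{where}\quad
\nu_i(S)=\begin{cases}
1&\text{if }\min S>i,\\
\half&\text{if }\min S\le i\text{ and }i+1\in S,\\
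0&\text{otherwise.}
\end{cases}
\end{equation}
Both $T$ and $v(T)$ are tensors, so on each of them $e_i$ acts at the last factor where a certain \defn{height} is largest.
Only one box in each row of $T$ can be this factor.
No box strictly northwest or southeast of it contains $i$ or $i+1$, and this makes its height equal to that of the corresponding row of $v(T)$.
A three-line table then shows that $T\mapsto v(T)$ commutes with $e_i$ (Proposition~\ref{prop:key}).
The maps in the directed system do not change $v(T)$, so they become inclusions between subsets of $\cC$.

This argument needs no Demazure theory, change of reading order, vector crystals, or one-row limits.
It takes as known only the definitions and the tensor product rule.
The coordinates themselves are not new: \eqref{eq:v} is a closed form for the composite of the maps in~\cite[\S4]{MS}, and it is a variant of the marked Gelfand--Tsetlin patterns of~\cite{MPS}.
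The idea of matching rows with segments of the reduced word is also taken from~\cite{MS}.
What we add is the direct comparison.

The other principal results of~\cite{MS} about $\SetTab_n(\infty)$ follow by working in $\cC$.
In particular, we give an independent proof of the Demazure filtration (Theorem~\ref{thm:dem}).
This proof yields a character formula for each Demazure crystal, as asked for in~\cite[Prob.~4.9]{MS}.

\subsection{Outline}

Section~\ref{sec:prelim} reviews square root crystals and set-valued tableaux.
Section~\ref{sec:model} proves the main theorem.
Section~\ref{sec:app} contains the applications, none of which is needed for that proof.

\section{Square root crystals}\label{sec:prelim}

This section recalls the definitions from~\cite{MS}, and proves the two known facts about them that we use.

\subsection{Conventions}

Fix $n\ge2$, write $[n]=\{1,\dots,n\}$, and let $i$ range over $[n-1]$.
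Let $\Lambda$ be the lattice with orthonormal basis $\e_0,\e_1,\dots,\e_n$.
Put $\alpha_i=\e_i-\e_{i+1}$ and $\eta_k=\e_k-\e_0$.

\begin{definition}[Square root crystal]
A \defn{$\sqgln$-crystal}, or just \defn{crystal}, is a set $\cB$ with maps $\wt\colon\cB\to\Lambda$ and $e_i,f_i\colon\cB\to\cB\sqcup\{\zero\}$ and $\eps_i,\varphi_i\colon\cB\to\half\ZZ\sqcup\{-\infty\}$ such that:
\begin{enumerate}
\item[(1)] $\varphi_i(b)=\eps_i(b)+\wt_i(b)$, where $\wt_i(b):=\langle\wt(b),\alpha_i\rangle$, and $e_ib=f_ib=\zero$ if $\eps_i(b)=-\infty$;
\item[(2)] for $b,c\in\cB$ we have $e_ib=c$ exactly when $f_ic=b$. In this case $\eps_i(c)=\eps_i(b)-\half$, and $\wt(c)-\wt(b)$ is $\eta_i$ if $\eps_i(b)\in\ZZ$ and $-\eta_{i+1}$ otherwise. (So $\varphi_i(c)=\varphi_i(b)+\half$.)
\end{enumerate}
\end{definition}

A crystal is \defn{upper regular} if $\eps_i(b)\ge0$ always holds, with equality exactly when $e_ib=\zero$.
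It is \defn{lower regular} if the same is true of $\varphi_i$ and $f_i$, and \defn{regular} if it is both.
Any subset of a crystal is a crystal, once we replace by $\zero$ the values of $e_i$ and $f_i$ that leave the subset.
The subset \defn{lower generated} by $b$ consists of the nonzero elements $f_{i_1}\cdots f_{i_\ell}b$.

An \defn{embedding} is an injective map $\theta$ that preserves $\wt$ and each $\eps_i$, and has $\theta(e_ib)=e_i\theta(b)$ whenever $e_ib\ne\zero$.
By (1) and (2), such a map also preserves $\varphi_i$ and has $\theta(f_ib)=f_i\theta(b)$ whenever $f_ib\ne\zero$.
This notion therefore agrees with the one in~\cite[Def.~2.12]{MS}.
A bijective embedding of upper regular crystals is an isomorphism.

\subsection{Tensor products}

The tensor product in~\cite{MS} is Kashiwara's, with the factors ordered as in~\cite[\S2.3]{BS}.
It is associative, and its iterated form has the following standard description.
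The weight of $b=b_1\otimes\cdots\otimes b_m$ is $\sum_t\wt(b_t)$.
For fixed $i$, the \defn{height} of the factor $b_t$ is
\[
h_t=\eps_i(b_t)-\sum_{r>t}\wt_i(b_r).
\]
Then $\eps_i(b)=\max_th_t$, the operator $e_i$ acts on the last factor of maximal height, and $f_i$ acts on the first such factor.
When $s<t$ and $h_t$ is finite, we have
\begin{equation}\label{eq:diff}
h_s-h_t=\eps_i(b_s)-\varphi_i(b_t)\qquad\text{if $\wt_i(b_r)=0$ for all $s<r<t$.}
\end{equation}

\begin{lemma}\label{lem:pos}
Suppose $\eps_i(b_m)\ge0$ and $\varphi_i(b_r)\ge0$ for all $r>1$, and let $b_t$ be the factor on which $e_i$ acts.
Then $\eps_i(b)\ge0$, and $\eps_i(b)>0$ if and only if $\eps_i(b_t)>0$.
\end{lemma}

\begin{proof}
If $t=m$ then $\eps_i(b)=\eps_i(b_m)$.
If $t<m$ then $\eps_i(b)>h_m\ge0$, while $h_t>h_{t+1}$ gives $\eps_i(b_t)>\varphi_i(b_{t+1})\ge0$.
\end{proof}

Together with its mirror image for $f_i$, this shows that tensor products of regular crystals are regular.

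\subsection{Set-valued tableaux}

The \defn{standard crystal} $\Std_n$ is the regular crystal of nonempty sets $S\subseteq[n]$, with $\wt(S)=\e_0+\sum_{k\in S}\eta_k$.
The operator $e_i$ changes only $S\cap\{i,i+1\}$, by the rule
\[
\{i+1\}\mapsto\{i,i+1\}\mapsto\{i\}\mapsto\zero\qquad\text{and}\qquad\emptyset\mapsto\zero.
\]
The pair $(\eps_i,\varphi_i)$ takes the values $(1,0)$, $(\half,\half)$, $(0,1)$, and $(0,0)$ in these four cases.

Let $\lambda=\sum_{j=1}^n\lambda_j\e_j$ be a partition, drawn in English notation.
A filling $T$ of its boxes by elements of $\Std_n$ is \defn{semistandard} if $\max T_{jc}\le\min T_{j,c+1}$ and $\max T_{jc}<\min T_{j+1,c}$ whenever these boxes exist.
All numbers in row $j$ are then at least $j$.
Let $\SetTab_n(\lambda)$ be the set of semistandard fillings.
We regard it as a subset of $\Std_n^{\otimes|\lambda|}$ by reading up each column, starting with the leftmost column.
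(The empty tableau has weight $0$ and $\eps_i=\varphi_i=0$.)

\begin{lemma}[\cite{Yu23,MT}]\label{lem:closed}
The operators on $\Std_n^{\otimes|\lambda|}$ map $\SetTab_n(\lambda)$ into $\SetTab_n(\lambda)\sqcup\{\zero\}$.
Hence $\SetTab_n(\lambda)$ is a regular crystal.
\end{lemma}

\begin{proof}
Deleting a number preserves semistandardness, so suppose $e_i$ adds $i$ to a box $x$ of $T$.
Then $\eps_i(T_x)=1$ and $\varphi_i(T_x)=0$.
Let $z$ be the box just above $x$ and $y$ the box just left of $x$, when these exist.
We must show that $i\notin T_z$ and $i+1\notin T_y$.

As $\max T_z\le i$, having $i\in T_z$ would give $\varphi_i(T_z)=1$.
Then $z$, which is read right after $x$, would have the same height as $x$ by~\eqref{eq:diff}, which is impossible.
So $\max T_z<i$.
It follows that all numbers above $y$ are less than $i$, while all numbers below $x$ exceed $i+1$.
By~\eqref{eq:diff}, the height of $y$ is that of $x$ plus $\eps_i(T_y)$.
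Thus $\eps_i(T_y)=0$, which means that $i+1\notin T_y$.

If $f_i$ adds $i+1$ to $x$, take $z$ just below $x$ and $y$ just right of $x$.
The same two comparisons give $i+1\notin T_z$ and then $\varphi_i(T_y)=0$, so $i\notin T_y$.
\end{proof}

\section{Lattice point models}\label{sec:model}

We first compute the raising operators on the set $\cC$ from~\eqref{eq:C}.
We then compare them with the operators on tableaux and pass to the limit.

\subsection{Looped path crystals}

\begin{definition}[{\cite[Def.~4.12]{MS}}]
For $j\in[n-1]$, the \defn{looped path crystal} $\cP_j$ has an element $\{m\}_j$ of weight $\lceil m\rceil\eta_j-\lfloor m\rfloor\eta_{j+1}$ for each $m\in\half\ZZ$.
Its structure is determined by
\begin{align*}
\eps_j(\{m\}_j)&=-m,& e_j\{m\}_j&=\{m+\half\}_j,\\
\eps_{j+1}(\{m\}_j)&=m,& e_{j+1}\{m\}_j&=\begin{cases}\{m-\half\}_j&\text{if }m\in\ZZ,\\ \zero&\text{otherwise,}\end{cases}
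\end{align*}
and $\eps_i=-\infty$ for all other $i$.
The second line is omitted if $j=n-1$.
\end{definition}

The crystal $\cP_{\BZL}$ is the tensor product of the $\cP_i$ along the word
\[
\BZL=(n-1,\ \ n-2,n-1,\ \ \dots,\ \ 1,2,\dots,n-1).
\]
We write its elements as $v=\bv_{n-1}\otimes\cdots\otimes\bv_1$, where $\bv_j=\{v_{j,j}\}_j\otimes\cdots\otimes\{v_{j,n-1}\}_{n-1}$ is the $j$th \defn{block}.
Let $\vec0$ be the element with all coordinates zero.
Setting $v_{j,n}=0$, define the \defn{gaps}
\[
a_{j,k}=\lceil v_{j,k}\rceil-v_{j,k-1}\qquad\text{for }1\le j<k\le n.
\]
Any choice of gaps in $\half\ZZ$ comes from exactly one $v$.
Let $\cC_j\subset\cP_j\otimes\cdots\otimes\cP_{n-1}$ be the set of blocks with nonnegative gaps, so that $\cC=\cC_{n-1}\otimes\cdots\otimes\cC_1$.
Call $\bv_j\in\cC_j$ \defn{$i$-looped} if $i>j$ and $a_{j,i}=0$ and $a_{j,i+1}\notin\ZZ$.

\begin{lemma}\label{lem:block}
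Let $\bv\in\cC_j$ have coordinates $v_k$ and gaps $a_k$, and let $i\ge j$.
Compute $e_i\bv$ in $\cP_j\otimes\cdots\otimes\cP_{n-1}$.
\begin{enumerate}
\item[(a)] We have $\wt(\bv)=\sum_{k>j}\bigl(\lceil a_k\rceil\eta_k-\lfloor a_k\rfloor\eta_j\bigr)$.
\item[(b)] If $\bv$ is $i$-looped, then $\eps_i(\bv)=a_{i+1}+\half$ and $e_i$ subtracts $\half$ from $v_{i-1}$.
Otherwise $\eps_i(\bv)=a_{i+1}$ and $e_i$ adds $\half$ to $v_i$.
\item[(c)] The conditions $\eps_i(\bv)>0$ and $a_{i+1}>0$ and $e_i\bv\in\cC_j$ are equivalent.
\item[(d)] If $i>j$ then $\varphi_i(\bv)\ge0$, with equality exactly when $a_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds since $\lceil a_k\rceil=\lceil v_k\rceil-\lfloor v_{k-1}\rfloor$ and $\sum_k\lfloor a_k\rfloor=-\lceil v_j\rceil$.

The factor in $\cP_i$ has height $-v_i+\lceil v_{i+1}\rceil=a_{i+1}$.
The only other factor of finite height is the one in $\cP_{i-1}$, present when $i>j$, and its height is $a_{i+1}+v_{i-1}-v_i$.
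Since $v_{i-1}\le\lceil v_i\rceil$, this is larger exactly when $v_{i-1}=\lceil v_i\rceil=v_i+\half$, that is, when $\bv$ is $i$-looped.
This proves (b).

In terms of gaps, (b) says that $e_i$ acts by
\begin{equation}\label{eq:gaps}
(a_i,a_{i+1})\mapsto\begin{cases}
(\half,\ a_{i+1})&\text{if $\bv$ is $i$-looped},\\
(a_i+1,\ a_{i+1}-\half)&\text{if }a_{i+1}\in\ZZ,\\
(a_i,\ a_{i+1}-\half)&\text{otherwise},
\end{cases}
\end{equation}
and fixes the other gaps; the first component is ignored if $i=j$.
Part (c) follows.
Finally, for $i>j$ part (a) gives $\varphi_i(\bv)=\lceil a_i\rceil+\eps_i(\bv)-\lceil a_{i+1}\rceil$.
This is $0$ if $a_i=0$, and at least $\lceil a_i\rceil-\half>0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:upper}
The crystal $\cC$ is upper regular.
If $v\in\cC$ has $\eps_i(v)>0$, then $e_i$ acts on a block $\bv_j$ with $j\le i$ and $a_{j,i+1}>0$.
\end{lemma}

\begin{proof}
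Blocks with $j>i$ have height $-\infty$.
Apply Lemma~\ref{lem:pos} to $\bv_i\otimes\cdots\otimes\bv_1$, using Lemma~\ref{lem:block}(b)--(d).
\end{proof}

For $v\in\cC$ let $E_iv=e_i^{2\eps_i(v)}v$, and put $R_j=E_jE_{j+1}\cdots E_{n-1}$.
Similar products define the rectification operator in~\cite{MTY}.

\begin{lemma}\label{lem:clear}
Raising operators on $\cC$ never change a zero block.
If blocks $1,\dots,j-1$ of $v\in\cC$ are zero, then blocks $1,\dots,j$ of $R_jv$ are zero.
Hence $R_{n-1}\cdots R_1v=\vec0$ for every $v\in\cC$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:upper}.
When blocks $1,\dots,j-1$ are zero and $i\ge j$, we have $\eps_i(v)\ge\eps_i(\bv_j)\ge a_{j,i+1}$.
So $E_i$ makes $a_{j,i+1}$ vanish, and by~\eqref{eq:gaps} the operators $E_{i-1},\dots,E_j$ leave this gap alone.
\end{proof}

\subsection{Tableau coordinates}

For $T\in\SetTab_n(\lambda)$, define $v(T)\in\cP_{\BZL}$ by~\eqref{eq:v}.
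Within one row, a number $k$ can be a non-minimal element of at most one box, namely the last box with minimum less than $k$.
So $-\lceil v_{j,k}(T)\rceil$ counts the boxes in row $j$ with minimum greater than $k$, and the gaps of $v(T)$ are
\begin{equation}\label{eq:a}
a_{j,k}=\#\{c\mid k=\min T_{jc}\}+\half\,\#\{c\mid k\in T_{jc}\text{ and }k\ne\min T_{jc}\}.
\end{equation}
In particular $v(T)\in\cC$, and row $j$ contains $k>j$ exactly $\lceil a_{j,k}\rceil$ times.

As in~\cite{MS}, call $T$ \defn{marginally large} if $\lambda_n=0$ and each row $j<n$ has exactly $\lambda_{j+1}+1$ boxes equal to $\{j\}$.

\begin{lemma}\label{lem:coords}
The map $T\mapsto v(T)$ is injective on $\SetTab_n(\lambda)$ and has $\wt(v(T))=\wt(T)-\lambda$.
Every element of $\cC$ is $v(T)$ for a unique marginally large $T$.
\end{lemma}

\begin{proof}
Row $j$ has $p=\lambda_j-\sum_k\lfloor a_{j,k}\rfloor$ boxes containing $j$, so its weight is $\lambda_j\e_j+\wt(\bv_j)$ by Lemma~\ref{lem:block}(a).
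(Row $n$ has weight $\lambda_n\e_n$.)
To rebuild the row, start with $p$ boxes $\{j\}$.
Then for $k=j+1,\dots,n$ in turn, add $k$ to the last box if $a_{j,k}\notin\ZZ$, and append $\lfloor a_{j,k}\rfloor$ boxes $\{k\}$.
This proves injectivity.

The same recipe produces a semistandard row from any nonnegative gaps and any $p\ge1$.
The number of boxes equal to $\{j\}$ in it is $p$ or $p-1$, depending only on the gaps.
Working up from $\lambda_n=0$, there is one choice of $p$ in each row that makes this number $\lambda_{j+1}+1$.
The result is semistandard, since every box of row $j+1$ lies under a box $\{j\}$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $T\in\SetTab_n(\lambda)$ and $v=v(T)$.
Then $\eps_i(T)=\eps_i(v)$, and if this number is positive then $v(e_iT)=e_iv$.
\end{proposition}

\begin{proof}
Let $L$ be the set of $j\le i$ such that row $j$ contains $i+1$, or equivalently $a_{j,i+1}>0$.
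Fix $j\in L$.
Let $x_j$ be the leftmost of the $m=\lceil a_{j,i+1}\rceil$ boxes in row $j$ that contain $i+1$, and let $S$ be its entry.
There are three possibilities:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|l|l}
&\eps_i(S)&a_{j,i+1}&\text{is $\bv_j$ $i$-looped?}&e_iS&\text{only change in $\nu$}\\ \hline
\min S=i+1&1&m&\text{no}&S\cup\{i\}&\nu_i\colon1\to\half\\
i\in S&\half&m-\half&\text{no}&S\setminus\{i+1\}&\nu_i\colon\half\to0\\
\min S<i,\ i\notin S&1&m-\half&\text{yes}&S\cup\{i\}&\nu_{i-1}\colon0\to\half
\end{array}
\]
In the last case $\bv_j$ is $i$-looped because $j\le\min S<i$ and no box of row $j$ can contain $i$.
Comparing with Lemma~\ref{lem:block}(b), we see that $\eps_i(\bv_j)=\eps_i(S)+m-1$, and that replacing $S$ by $e_iS$ in~\eqref{eq:v} replaces $\bv_j$ by $e_i\bv_j$.

Next we compare heights.
Numbers to the left of $x_j$ in its row are at most $i$, so numbers strictly northwest of $x_j$ are less than $i$.
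Numbers strictly southeast of $x_j$ exceed $i+1$.
Therefore, among the boxes containing $i$ or $i+1$, those read after $x_j$ are exactly the ones in rows $r<j$ and the ones to its right in row $j$.
The latter are $m-1$ boxes that contain $i+1$ but not $i$.
Row $r$ has weight $\lambda_r\e_r+\wt(\bv_r)$, and $\langle\e_r,\alpha_i\rangle=0$ as $r<j\le i$.
So the height of $x_j$ in $T$ is
\[
H_j:=\eps_i(S)+m-1-\sum_{r<j}\wt_i(\bv_r),
\]
which is also the height of $\bv_j$ in $v=\bv_{n-1}\otimes\cdots\otimes\bv_1$.
We see as well that the boxes $x_j$, like the blocks, are read in order of decreasing $j$.

Both $\eps_i(T)$ and $\eps_i(v)$ are thus at least $M=\max(\{0\}\cup\{H_j\mid j\in L\})$.
If $\eps_i(v)>0$, then $e_i$ acts on some $\bv_j$ with $j\in L$ by Lemma~\ref{lem:upper}.
If $\eps_i(T)>0$, then $e_i$ acts on a box that contains both $i$ and $i+1$ in either $T$ or $e_iT$.
These tableaux are semistandard by Lemma~\ref{lem:closed}, so that box is some $x_j$ with $j\in L$.
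Hence $\eps_i(T)=M=\eps_i(v)$.
When $M>0$, both operators act at the smallest $j\in L$ with $H_j=M$, and the table gives $v(e_iT)=e_iv$.
\end{proof}

\begin{example}
Let $n=4$, and let $T$ have first row $\{1\},\{1,3\},\{3,4\}$ and second row $\{2\},\{4\}$.
Then $\bv_3=(0)$, $\bv_2=(-1,-1)$, and $\bv_1=(-1,-\frac32,-\frac12)$.
For $i=2$ we have $L=\{1\}$ and $H_1=2$, and $\bv_1$ is $2$-looped.
The operator $e_2$ changes $\{1,3\}$ to $\{1,2,3\}$, and $v_{1,1}$ from $-1$ to $-\frac32$.
\end{example}

\subsection{Direct limits}

Let $\cT_{-\lambda}=\{t_{-\lambda}\}$ be the one-element crystal of weight $-\lambda$ with every $\eps_i=-\infty$.
Tensoring with it shifts weights by $-\lambda$, and on the left it has no effect on $\eps_i$ or $e_i$.

For a partition $\mu$, form $\ins_\mu(T)$ by adding $\mu_j$ boxes $\{j\}$ at the start of each row $j$ of $T$.
The result is semistandard.
Indeed, row $j$ moves at least as far as row $j+1$, so each box of row $j+1$ ends up under either a new box $\{j\}$ or a box weakly left of its former upper neighbor.
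Define
\[
\Psi_{\lambda,\mu}\colon\cT_{-\lambda}\otimes\SetTab_n(\lambda)\to\cT_{-\lambda-\mu}\otimes\SetTab_n(\lambda+\mu),
\qquad t_{-\lambda}\otimes T\mapsto t_{-\lambda-\mu}\otimes\ins_\mu(T).
\]
In the direct limit of a system of embeddings, two elements are identified when they have a common image.
The statistics and the nonzero values of the operators are computed on representatives.
Write $[T]$ for the class of $t_{-\lambda}\otimes T$, and $u_\infty$ for the class of the empty tableau.

\begin{theorem}[{Polyhedral-type model; \cite[Thms.~3.31 and 4.19]{MS}}]\label{thm:main}
The maps $\Psi_{\lambda,\mu}$ form a directed system of $\sqgln$-crystal embeddings.
Its limit $\SetTab_n(\infty)$ is upper regular and has a unique embedding
\[
\Xi\colon\SetTab_n(\infty)\hookrightarrow\cP_{\BZL}\qquad\text{with }\Xi(u_\infty)=\vec0.
\]
This map sends $[T]\mapsto v(T)$ and is an isomorphism onto the set $\cC$ in~\eqref{eq:C}.
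Moreover, $\cC$ is the subcrystal of $\cP_{\BZL}$ lower generated by $\vec0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coords} and Proposition~\ref{prop:key}, the map $\xi_\lambda\colon t_{-\lambda}\otimes T\mapsto v(T)$ is an embedding of an upper regular crystal in $\cC$.
Since $\nu_i(\{j\})=0$ for $i\ge j$, we have
\[
\xi_{\lambda+\mu}\circ\Psi_{\lambda,\mu}=\xi_\lambda.
\]
If we identify each $\cT_{-\lambda}\otimes\SetTab_n(\lambda)$ with its image, then the maps $\Psi_{\lambda,\mu}$ become inclusions of subcrystals of $\cC$.
So they form a directed system of embeddings whose limit is the union of the images.
This union is all of $\cC$ by Lemma~\ref{lem:coords}, and $\cC$ is upper regular by Lemma~\ref{lem:upper}.

By Lemma~\ref{lem:clear}, every element of $\cC$ is reached from $\vec0$ by lowering operators within $\cC$.
This makes $\Xi$ unique.
It remains to check that the operators $f_i$ of $\cP_{\BZL}$ preserve $\cC$.
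Given $v\in\cC$, use $\ins_\mu$ to write $v=v(T)$ with $\lambda_i-\lambda_{i+1}$ so large that $\varphi_i(T)=\varphi_i(v)+\lambda_i-\lambda_{i+1}$ is positive.
Then $f_iT\ne\zero$, so $f_iv=v(f_iT)\in\cC$.
\end{proof}

\section{Applications}\label{sec:app}

From now on we identify $\SetTab_n(\infty)$ with $\cC$.
By Lemma~\ref{lem:coords}, each of its elements has a unique marginally large representative.
This section derives the remaining descriptions of the limit.

\subsection{Vector parameterization}

Recording gaps identifies $\cC_j$ with $(\half\ZZ_{\ge0})^{n-j}$.
Lemma~\ref{lem:block} and~\eqref{eq:gaps} then give the same formulas for $\wt$, $\eps_i$, and $e_i$ as those that define the crystal $\Vect_{j,n}$ in~\cite[Def.~4.4]{MS}.
These formulas determine $\varphi_i$ and $f_i$, so $\cC_j\cong\Vect_{j,n}$.
The \defn{character} of a crystal is $\sum_bx^{\wt(b)}$, where $x^{\e_k}=x_k$ for $k\in[n]$ and $x^{-\e_0}=\beta$.

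\begin{corollary}[{\cite[Thm.~4.7 and Cor.~4.8]{MS}}]\label{cor:char}
There is an isomorphism $\SetTab_n(\infty)\cong\Vect_{n-1,n}\otimes\cdots\otimes\Vect_{1,n}$ taking $u_\infty$ to the tensor of zero vectors, and
\[
\ch\bigl(\SetTab_n(\infty)\bigr)=\prod_{1\le j<k\le n}\frac{1+\beta x_k}{1-x_kx_j^{-1}}.
\]
\end{corollary}

\begin{proof}
We have $\cC=\cC_{n-1}\otimes\cdots\otimes\cC_1$.
The gaps range independently over $\half\ZZ_{\ge0}$, and $a=a_{j,k}$ contributes the factor $(x_kx_j^{-1})^{\lfloor a\rfloor}(\beta x_k)^{\lceil a\rceil-\lfloor a\rfloor}$ by Lemma~\ref{lem:block}(a).
\end{proof}

Let $\cR_\lambda=\{r_\lambda\}$ be the one-element crystal of weight $\lambda$ with every $\varphi_i=0$.

\begin{corollary}[{\cite[Cor.~3.35]{MS}}]
The map $T\mapsto r_\lambda\otimes v(T)$ identifies $\SetTab_n(\lambda)$ with the connected component of $\cR_\lambda\otimes\cC$ that contains $r_\lambda\otimes\vec0$.
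\end{corollary}

\begin{proof}
The two factors of $r_\lambda\otimes v(T)$ have heights $\eps_i(T)-\varphi_i(T)$ and $\eps_i(T)$.
So $e_i$ always acts on the second factor, while $f_i$ acts on the first, giving $\zero$, exactly when $f_iT=\zero$.
The map is therefore an embedding whose image is a union of components.
The image is connected and contains $r_\lambda\otimes\vec0$ by Lemma~\ref{lem:clear}.
\end{proof}

\subsection{Demazure crystals}

We attach a permutation $z(v)\in S_n$ to each $v\in\cC$ by a sorting procedure.
Begin with the number $n$ in position $n$.
For $j=n-1,\dots,1$, perform the following \defn{pass}.
Pick up the number $j$ and visit positions $k=n,n-1,\dots,j+1$.
At position $k$, exchange the number being held with the number found there if $a_{j,k}>0$ or if the number found is smaller.
At the end, put the number being held in position $j$.

The final list is $z(v)$ in one-line notation.
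Its inverse $\pi(v):=z(v)^{-1}$ depends only on the set $A=\{(j,k)\mid a_{j,k}>0\}$, so we also write it as $\pi(A)$.

This procedure is modeled on right keys~\cite{LS,Yu23} and on colored five-vertex models~\cite{BBBG,BSW}.
Classical Demazure crystals are likewise unions of faces~\cite{KST,Fuj}, and Lascoux polynomials are related to Gelfand--Tsetlin polytopes in~\cite{PS}.
The next lemma is the analog of a property of the initial direction of a Littelmann path~\cite{Lit}.
We use no results from these papers.

\begin{lemma}\label{lem:sort}
Let $b\in\cC$.
\begin{enumerate}
\item[(a)] If $\eps_i(b)=0$ then $z(b)_i<z(b)_{i+1}$.
\item[(b)] If $e_ib\ne\zero$, then $z(e_ib)$ and $z(b)$ agree outside positions $i$ and $i+1$, and they are equal unless $\eps_i(e_ib)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove this for $b\in\cC_{n-1}\otimes\cdots\otimes\cC_j$ and $i\ge j$ by descending induction on $j$, where $z(b)$ now means the list after pass $j$.
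Write $b=b'\otimes\bv$, where $\bv\in\cC_j$ has gaps $a_k$.
Let $y$ be the entry of $z(b')$ in position $i+1$, and let $c$ be the number held on arrival there.

If $i=j$, then $\eps_i(b)=a_{i+1}$ and $e_i$ changes only this gap.
Positions $i$ and $i+1$ receive $y$ and $c$, in that order if $a_{i+1}>0$ and in increasing order if $a_{i+1}=0$.
Both claims follow, and this includes the base case $j=n-1$.

Now let $i>j$.
Then $\eps_i(b')\ge0$ and $\eps_i(b)=\eps_i(\bv)+\max\{0,\eps_i(b')-\varphi_i(\bv)\}$.
If $x$ is the entry of $z(b')$ in position $i$, then the visits to positions $i+1$ and $i$ have the following outcome:
\[
\begin{array}{c|cc|c|c|c}
\text{case}&a_i&a_{i+1}&\text{number held}&z(b)_i&z(b)_{i+1}\\ \hline
1&>0&>0&x&y&c\\
2&>0&0&x&\min\{y,c\}&\max\{y,c\}\\
3&0&>0&\min\{x,y\}&\max\{x,y\}&c\\
4&0&0&\min\{x,y,c\}&\max\{x,\min\{y,c\}\}&\max\{y,c\}
\end{array}
\]
By Lemma~\ref{lem:block}(d), cases 3 and 4 are those with $\varphi_i(\bv)=0$.

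If $\eps_i(b)=0$, then we are in case 2, or in case 4 with $\eps_i(b')=0$.
In the latter case $x<y$ by induction.
Either way $z(b)_i<z(b)_{i+1}$, which proves (a).

For (b), suppose first that $e_i$ acts on $\bv$, so that $\eps_i(b')\le\varphi_i(\bv)$.
By~\eqref{eq:gaps}, it changes only $a_i$ and $a_{i+1}$, and it leads from case 1 or 3 to case 1 or 2.
If we start in case 3 then $\eps_i(b')=0$, so $x<y$ and the outcome is the same as in case 1.
Cases 1 and 2 leave the same number held, so they agree on the rest of the pass.
If we end in case 2, then $\eps_i(e_ib)=\eps_i(e_i\bv)=0$.

Suppose instead that $e_i$ acts on $b'$, so that $\eps_i(b')>\varphi_i(\bv)\ge0$.
We may assume $z(e_ib')\ne z(b')$.
By induction, $e_i$ swaps $x$ and $y$, and $\eps_i(b')=\half$.
Hence $\varphi_i(\bv)=0$.
The whole outcome in case 3 is symmetric in $x$ and $y$.
In case 4 the number held is symmetric in $x$ and $y$, and $\eps_i(e_ib)=\eps_i(\bv)=0$.
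\end{proof}

For $X\subseteq\cC$ let $\fkD_iX=\{v\in\cC\mid e_i^kv\in X\text{ for some }k\ge0\}$.
Write $\le$ for Bruhat order on $S_n$, and $s_i\circ w$ for the longer of $w$ and $s_iw$, where $s_i=(i\ \,i+1)$.

\begin{theorem}[{Demazure filtration; cf.~\cite[Thm.~3.33]{MS}}]\label{thm:dem}
If $w=s_{i_1}\circ\cdots\circ s_{i_N}$ then
\[
\fkD_{i_1}\cdots\fkD_{i_N}\{u_\infty\}=\{v\in\cC\mid\pi(v)\le w\}.
\]
Thus this set, denoted $\SetTab_n(\infty)_w$, depends only on $w$, increases with $w$, and is all of $\cC$ when $w$ is the longest permutation.
Its character is
\[
\ch\bigl(\SetTab_n(\infty)_w\bigr)=\sum_{A\,:\,\pi(A)\le w}\ \prod_{(j,k)\in A}\frac{x_kx_j^{-1}+\beta x_k}{1-x_kx_j^{-1}},
\]
where $A$ ranges over subsets of $\{(j,k)\mid1\le j<k\le n\}$.
\end{theorem}

\begin{proof}
Let $X_w=\{v\mid\pi(v)\le w\}$.
Clearly $z(\vec0)$ is the identity.
If $v\ne\vec0$ and $j$ is minimal with $\bv_j$ nonzero, then pass $j$ leaves $j$ in a position greater than $j$, and later passes make no exchanges.
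So $X_1=\{\vec0\}$.

For $u\in S_n$ let $u^-$ be the shorter of $u$ and $s_iu$.
The lifting property of Bruhat order~\cite[Prop.~2.2.7]{BB} implies that $u^-\le w$ if and only if $u\le s_i\circ w$.
By Lemma~\ref{lem:sort}, $\pi$ takes values in $\{\pi(v),s_i\pi(v)\}$ on the nonzero elements $e_i^kv$, and $\pi(E_iv)=\pi(v)^-$.
Hence $v\in\fkD_iX_w$ exactly when $\pi(v)^-\le w$.
This says that $\fkD_iX_w=X_{s_i\circ w}$, and the first formula follows by induction on $N$.
For the character, sum over the positive values of the gaps indexed by $A$, as in Corollary~\ref{cor:char}.
\end{proof}

Since $T\mapsto v(T)$ is injective and commutes with every $e_i$, the Demazure crystals in $\SetTab_n(\lambda)$ are the sets $\{T\mid\pi(v(T))\le w\}$.
This recovers Yu's filtration.
We do not reprove his identification of its characters with Lascoux polynomials.

\begin{example}
Let $n=4$ and $w=s_2s_1s_3s_2=3412$, and abbreviate $(j,k)$ as $jk$.
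The four elements of weight $\e_4-\e_1$ have $A=\{14\}$, $\{13,34\}$, $\{12,24\}$, and $\{12,23,34\}$.
These give $z=2341$, $2413$, $3142$, and $4123$.
Only the middle two elements lie in $\SetTab_4(\infty)_w$, in agreement with~\cite[Ex.~4.10]{MS}.
\end{example}

\subsection{Kashiwara embeddings}

Split the word $\BZL$ as a concatenation $J\overline J$.
Let $\cP_J$ be the tensor product of the $\cP_i$ along $J$, and let $\overline w$ be the permutation whose reduced word is the reverse of $\overline J$.

\begin{theorem}[{\cite[Thm.~4.24]{MS}}]
There is an embedding $\SetTab_n(\infty)\hookrightarrow\cP_J\otimes\SetTab_n(\infty)_{\overline w}$ with $u_\infty\mapsto(0,\dots,0)\otimes u_\infty$.
\end{theorem}

\begin{proof}
Suppose $\overline J$ consists of the part $(k,\dots,n-1)$ of block $j$, followed by blocks $j-1,\dots,1$.
Here $j\le k\le n$, and if $k=n$ we take block $n$ to be empty and $R_n$ to be the identity.
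For $v\in\cC$, let $v_J$ be its initial part in $\cP_J$.
Let $\overline v\in\cC$ have the same blocks $1,\dots,j-1$ as $v$, block $k$ equal to $(v_{j,k},\dots,v_{j,n-1})$, and all other blocks zero.
Lemma~\ref{lem:clear} gives $R_kR_{j-1}\cdots R_1\overline v=\vec0$, so $\overline v\in\SetTab_n(\infty)_{\overline w}$.

The injective map $v\mapsto v_J\otimes\overline v$ only inserts some factors $\{0\}_r$.
These have weight zero, so the total weight and the heights of the original factors do not change.
If the last factor of maximal height is an inserted one, then it is also the last such factor in $\overline v$, and it lies in a zero block.
By Lemma~\ref{lem:upper}, the maximal height is then $0$.
As $\eps_i(v)\ge0$, it follows that $\eps_i(v_J\otimes\overline v)=\eps_i(v)$ in all cases.
When this number is positive, $e_i$ acts on the same original factor in both tensors, so the map is an embedding.
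\end{proof}

\end{document}
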